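\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbf B}
\newcommand{\G}{\mathcal G}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{\textbf{Sharp convergence results for the Schr\"odinger operator along tangential curves in $\R^3\times\R$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We study almost everywhere convergence of the Schr\"odinger evolution along curves in $\R^3\times\R$ that are bi-Lipschitz in space and $\alpha$-H\"older in time, with $\alpha<1/2$. First, we prove that the critical Sobolev exponent is $\max\{\frac32-3\alpha,\frac65-\frac95\alpha\}$ for $\alpha\le\frac13$ and $\frac78-\alpha$ for $\frac37\le\alpha<\frac12$. Second, we determine it to within $\frac1{24}$ in the remaining range. The counterexamples are translates of a fractional Brownian path. The maximal estimates combine decoupling, the multilinear Kakeya inequality and the planar Furstenberg set estimate.

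\tableofcontents

\section{Introduction}

We write the free Schr\"odinger evolution as
\[
e^{it\Delta}f(x)=\int_{\R^n}e^{ix\cdot\xi+it|\xi|^2}\hat f(\xi)\,d\xi,
\]
with $\hat f$ normalized so that this equals $f$ at $t=0$. For rough $f$ it is understood as the sum of its Littlewood--Paley series. Carleson asked for which $s$ it converges almost everywhere to $f\in H^s(\R^n)$ as $t\to0$. The critical exponent is $\frac n{2(n+1)}$, by \cite{C,DK} for $n=1$ and by \cite{B,DGL,DZ} for $n\ge2$. The endpoint for $n\ge2$ has recently been announced in \cite{O}.

For $0<\alpha\le1$, let $\Gamma_\alpha$ be the class of maps $\gamma:\R^n\times[0,1]\to\R^n$ such that $\gamma(x,0)=x$ and, for some $C\ge1$,
\[
|\gamma(x,t)-\gamma(x,t')|\le C|t-t'|^\alpha,\qquad C^{-1}|x-y|\le|\gamma(x,t)-\gamma(y,t)|\le C|x-y|.
\]
Let $s_n(\alpha)$ be the infimum of those $s$ for which
\begin{equation}\label{conv}
\lim_{t\to0^+}e^{it\Delta}f(\gamma(x,t))=f(x)\quad\text{a.e.}
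\end{equation}
for all $\gamma\in\Gamma_\alpha$ and $f\in H^s(\R^n)$. Subsection \ref{results} states our results on $s_3(\alpha)$. Subsection \ref{red} reduces the positive part to a weighted estimate and describes the method.

\subsection{Convergence results along tangential curves in $\R^3\times\R$}\label{results}

Cho, Lee and Vargas \cite{CLV} proved that $s_1(\alpha)=\max\{\frac14,\frac12-\alpha\}$. Li and Wang \cite{LW} obtained the first result in higher dimensions: for $n=2$ and $\alpha\ge\frac12$, \eqref{conv} holds along the curves $x+\gamma(t)$ if $s>\frac38$. They left the case $\alpha<\frac12$ open. Cao and Miao \cite{CM} and Minguill\'on \cite{Mi} reached the sharp range $s>\frac n{2(n+1)}$ for $\alpha\ge\frac12$ in all dimensions.

For $\alpha<\frac12$, Minguill\'on, Soria and Vargas \cite{MSV} treated the model curves $x+(t^{\alpha_1},\dots,t^{\alpha_n})$ with $\alpha=\min\alpha_j$. The critical exponent for these is $\max\{\frac12-\alpha,\frac n{2(n+1)}\}$. We show that the whole class behaves differently.

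\begin{theorem}\label{main}
We have
\[
s_3(\alpha)=\begin{cases}
\frac32-3\alpha,&0<\alpha\le\frac14,\\[2pt]
\frac65-\frac95\alpha,&\frac14\le\alpha\le\frac13,\\[2pt]
\frac78-\alpha,&\frac37\le\alpha<\frac12.
\end{cases}
\]
For $\frac13<\alpha<\frac37$,
\begin{equation}\label{window}
\max\Big\{\frac3{10\alpha}-\frac3{10},\ \frac78-\alpha\Big\}\le s_3(\alpha)\le\frac1{4\alpha}-\frac18.
\end{equation}
\end{theorem}

The two sides of \eqref{window} differ by at most $\frac1{24}$. We expect the lower bound to be the true value, but we have not proved this.

Write $\underline s(\alpha)$ and $\overline s(\alpha)$ for the lower and upper bounds in Theorem \ref{main}, so that they agree outside $(\frac13,\frac37)$. Theorem \ref{main} follows from the next two results.

\begin{theorem}\label{max}
Let $0<\alpha<\frac12$, $\gamma\in\Gamma_\alpha$ and $s>\overline s(\alpha)$. Then
\[
\Big\|\sup_{0<t<1}|e^{it\Delta}f(\gamma(x,t))|\Big\|_{L^2(B(x_0,1))}\lesssim\|f\|_{H^s(\R^3)}.
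\]
\end{theorem}

\begin{theorem}\label{nec}
Let $0<\alpha<\frac12$ and $0\le s<\underline s(\alpha)$. There are an $\alpha$-H\"older path $\gamma:[0,1]\to\R^3$ with $\gamma(0)=0$, times $t_k\to0^+$ and $f\in H^s(\R^3)$ such that $e^{it_k\Delta}f(x+\gamma(t_k))$ is unbounded in $k$ for all $x$ in a set of positive measure.
\end{theorem}

Theorem \ref{max} and \cite[Theorem 1.3]{LW} also give a convergence rate. If $f\in H^{s+\delta}$ with $s>\overline s(\alpha)$ and $0\le\delta<1$, then the error in \eqref{conv} is $o(t^{\alpha\delta})$ almost everywhere.

\subsection{Reduction to a weighted estimate}\label{red}

Throughout the paper,
\[
\omega=1-2\alpha,\qquad W=R^\omega,\qquad d=\min\{3,1/\alpha\}.
\]

\begin{theorem}\label{weighted}
Let $\mu$ be a measure on a ball of radius $R$ in $\R^3\times\R$ such that
\begin{equation}\label{mu}
\mu(B(x,\rho)\times I)\le\rho^3(1+W|I|^\alpha/\rho)^d
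\end{equation}
for all $x$, all $\rho\ge1$ and all intervals $I$ with $|I|\ge1$. If $\hat F$ is supported in $\{(\xi,\xi_4):\xi\in[-2,2]^3,\ |\xi_4-|\xi|^2|\le R^{-1}\}$, then for every $\eta>0$,
\[
\int|F|^2\,d\mu\le C_\eta R^{2\overline s(\alpha)-1+\eta}\|F\|_2^2.
\]
\end{theorem}

To deduce Theorem \ref{max}, it suffices to consider $\hat f$ supported in $\{R/4\le|\xi|\le R\}$ and a measurable choice of times $t(x)$. Put $v(x,t)=R^{-3/2}(e^{itR^{-2}\Delta}f)(x/R)$. Let $\mu$ be $R^3$ times the image of Lebesgue measure on $B(x_0,1)$ under $x\mapsto(R\gamma(x,t(x)),R^2t(x))$. The square of the norm to be estimated is $\int|v|^2d\mu$.

If $W|I|^\alpha\le\rho$, the points mapped into $B(y,\rho)\times I$ form a set of diameter $O(\rho/R)$, so $\mu(B(y,\rho)\times I)\lesssim\rho^3$. Enlarging $\rho$, or subdividing $I$, gives \eqref{mu} up to a constant.

The support of $\mu$ lies in a vertical cylinder of radius $O(R)$. Cover it by $R$-balls $B$ and apply Theorem \ref{weighted} to $\psi_Bv$, where $\psi_B$ is a Schwartz cutoff with Fourier support in $B(0,c/R)$. Local smoothing gives $\sum_B\|\psi_Bv\|_2^2\lesssim R\|f\|_2^2$, and Theorem \ref{max} follows.

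We prove Theorem \ref{weighted} in Section \ref{pf} by contradiction. A counterexample produces a random chain of wave packets, and we compare the entropies of its positions, times and directions at all scales. Several ideas come from earlier work.
\begin{itemize}
\item Chains of wave packets, the two-parameter family of tubes, and the combination of the Ren--Wang theorem \cite{RW} with an addition theorem on the line come from Zhao and Zhao \cite{ZZ}, who work with Frostman measures in $\R^2\times\R$.
\item Limiting entropies are used for Carleson's problem in \cite{O}.
\item The broad--narrow analysis follows \cite{BG,DZ}, and Lemma \ref{radial} adapts the bootstrapping of Orponen, Shmerkin and Wang \cite{OSW}.
\end{itemize}
No result of \cite{O,OSW,ZZ} is assumed.

The feature particular to curves is that \eqref{mu} controls thin horizontal slices better than it controls balls. If the frequencies lie in a thin convex set, the solution is essentially constant on horizontal segments, and we gain from the slices. Otherwise we gain from the multilinear Kakeya inequality.

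\textbf{Conventions}: $A\lesssim B$ means $A\le CB$ with $C$ independent of $R$, and $A\sim B$ means $A\lesssim B\lesssim A$. We write $x_+=\max\{x,0\}$. A slab is a neighborhood of a plane in $\R^3$. Terms smaller than a large negative power of $R$ are called negligible and are dropped, so each dyadic pigeonholing has logarithmically many classes.

\section{Proof of Theorem \ref{nec}}

The data below are lattice examples of the kind used in \cite{BBCRV,B,DKWZ}.

\begin{lemma}\label{examples}
For large $R$ there are $f$ with $\hat f$ supported in $B(0,20)$, a set $X\subset B(0,CR)\times(0,R]$ and a number $w\le W^{1/\alpha}$ with the following properties. The measure $\nu=w1_X\,dx\,dt$ satisfies
\begin{equation}\label{carl}
\nu(B(x,\rho)\times I)\lesssim\rho^3\qquad\text{if }\rho\ge1,\ W|I|^\alpha\le\rho,
\end{equation}
and $\nu(X)\inf_X|e^{it\Delta}f|^2\gtrsim R^{2\underline s(\alpha)}\|f\|_2^2$.
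\end{lemma}

\begin{proof}
Let $c>0$ be small. For $\alpha\le\frac14$, take $\hat f=1_{[0,1]^3}$, $X=(0,c]^4$ and $w=W^3$. For larger $\alpha$ define $k,w,\Lambda$ by
\begin{align*}
k&=3,&w&=W^d,&\Lambda^5&=wR&&\text{if }\tfrac14<\alpha<\tfrac38,\\
k&=2,&w&=W^2,&\Lambda^4&=wR^{1/2}&&\text{if }\tfrac38\le\alpha<\tfrac12.
\end{align*}
Then $\Lambda^2\le R$ in the first case and $\Lambda^2\le R^{1/2}$ in the second.

Let $A=\bigcup_{1\le l\le\Lambda}(2\pi l/\Lambda+[0,R^{-1}])$. Take $\hat f=1_\Omega$, where $\Omega=A^3$ if $k=3$ and $\Omega=A^2\times[1,1+R^{-1/2}]$ if $k=2$. Define $X$ by the conditions
\[
x_i\in\Lambda\Z+[0,c],\quad|x_i|\le cR\quad(i\le k),\qquad t\in\tfrac{\Lambda^2}{2\pi}\Z+[0,c],\quad0<t\le cR,
\]
together with $|x_3+2t|\le cR^{1/2}$ if $k=2$. On $X$ the phase varies over $\Omega$ by $O(c)$ modulo $2\pi$, so $|e^{it\Delta}f|\gtrsim|\Omega|$. The last assertion follows, because $w|X||\Omega|\sim wR/\Lambda^2=R^{2\underline s(\alpha)}$.

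To check \eqref{carl}, write $w=W^e$, so that $e\le k$ and $e\le1/\alpha\le e+2$. If $\rho\le\Lambda$, each time slice of $X$ meets $B(x,\rho)$ in measure $O(\rho^{3-k})$. The relevant times in $I$ have measure $\lesssim\min\{|I|,1+|I|\Lambda^{-2}\}\lesssim(\rho/W)^e$, and \eqref{carl} follows. If $\rho\ge\Lambda$, then $\nu(B(x,\rho)\times\R)$ is $O(w\rho^3R\Lambda^{-5})$ for $k=3$ and $O(w\rho^3R^{1/2}\Lambda^{-4})$ for $k=2$. Both are $O(\rho^3)$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{nec}.}
Let $\gamma$ be a fractional Brownian motion in $\R^3$ of Hurst index $\alpha$. Almost surely it is H\"older of every order below $\alpha$. Since $\underline s$ is continuous, it suffices to prove divergence for $s<\underline s(\alpha)$ along almost every path, and then to increase the index slightly.

The increments of $\gamma_R(t)=R\gamma(t/R^2)$ are Gaussian with standard deviation $W|t-t'|^\alpha$. Call their densities $p_{t-t'}$. Let $g_R$ be the density of the image of $\nu$ under $(y,t)\mapsto y-\gamma_R(t)$. Then
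\[
\E\|g_R\|_2^2=\iint p_{t-t'}(y-y')\,d\nu\,d\nu\lesssim\nu(X)\log R.
\]
Indeed, each dyadic range $W|t-t'|^\alpha\sim\rho\ge1$ contributes $O(\nu(X))$ by \eqref{carl}. The range $W|t-t'|^\alpha\le1$ contributes $O(wW^{-1/\alpha}\nu(X))$.

By Borel--Cantelli and Cauchy--Schwarz, almost surely $|\{g_R>0\}|\ge\nu(X)(\log R)^{-3}$ for all large dyadic $R$. Fix such a path, and put $f_R=f(R\,\cdot)$ and $\lambda_R=\frac12\inf_X|e^{it\Delta}f|$. By continuity there is a finite set $T_R\subset(0,1/R]$ such that
\begin{equation}\label{weak}
\lambda_R^2\,\Big|\Big\{x\in B(0,C):\max_{t\in T_R}|e^{it\Delta}f_R(x+\gamma(t))|>\lambda_R\Big\}\Big|\gtrsim\frac{R^{2\underline s(\alpha)-2s}}{(\log R)^3}\|f_R\|_{H^s}^2.
\end{equation}

Arrange $\bigcup_RT_R$ in a sequence $t_k\to0$. Suppose that the maximal function over this sequence is finite almost everywhere for every $f\in H^s$. By Nikishin's theorem \cite{N}, it maps $H^s$ to $L^{2,\infty}(E)$ for some set $E$ of positive measure. Averaging over translations gives the same bound on $B(0,C)$. This contradicts \eqref{weak}.\hfill$\Box$

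\section{Proof of Theorem \ref{weighted}}\label{pf}

\subsection{Entropy and three lemmas}

We work with sequences of random variables indexed by $R\to\infty$, each taking $R^{O(1)}$ values, and we pass to subsequences freely. From now on logarithms are to base $R$. The symbols $H$ and $I$ denote the limits of Shannon entropy and mutual information. We say that $Y$ \emph{determines} $X$ if $H(X|Y)=0$. For a bounded point, line or plane $P$, we write $P_r$ for its dyadic discretization at scale $R^{-r}$.

A variable $X$ is \emph{uniform} if it takes at most $R^{H(X)+o(1)}$ values, each with probability at most $R^{-H(X)+o(1)}$. A \emph{refinement} is a conditioning on an event of probability $R^{-o(1)}$. Given countably many variables, pigeonholing and a diagonal argument give a refinement in which all their finite tuples are uniform. We make such a refinement whenever new variables appear. Rational scale parameters suffice, by continuity.

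Refinements have three properties that we use without further comment.
\begin{itemize}
\item They preserve uniformity and the entropies of uniform variables.
\item Conditional independence survives as the vanishing of conditional mutual information, since the new law has relative entropy $o(1)$ with respect to the old one.
\item Events of polynomially small probability remain so. Hence a bound $\PP(X=x|Y=y)\le R^{-h}$, valid off such an event, gives $H(X|Y)\ge h$ after any refinement.
\end{itemize}

Put $x\oplus y=\min\{1,x+y\}$ if $x,y>0$, and $x\oplus y=0$ otherwise. The following lemmas are proved in the Appendix.

\begin{lemma}\label{planar}
Let $P$ be a bounded random point of $\R^2$, let $l$ be a random line through $P$, and let $s,q\in(0,1]$. Suppose that for some variable $\G$ and all $r\le r_0$,
\[
H(l_r|P_{r_0},\G)\ge sr,\qquad H(P_r|l_r,\G)\ge qr.
\]
Then $I(P_{r_0};l_{r_0}|\G)\ge(s\oplus q)r_0$.
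\end{lemma}

\begin{lemma}\label{radial}
Let $\zeta^1,\zeta^2,\zeta^3$ be bounded random points of $\R^3$, independent and identically distributed given $\G$. Let $s\in(0,1]$ and $\beta>0$. Suppose that for $r\le r_0$,
\[
\E\sup_B\PP(\zeta^1\in B|\G)\le R^{-sr+o(1)},\qquad\E\sup_S\PP(\zeta^1\in S|\G)\le R^{-\beta r+o(1)},
\]
where $B$ and $S$ range over balls and slabs of width $R^{-r}$. Then, after a refinement, the three points span a triangle of area $R^{-o(1)}$, and its plane $\Pi$ satisfies $H(\Pi_r|\zeta^1,\zeta^2,\G)\ge sr$ for $r\le r_0$.
\end{lemma}

\begin{lemma}\label{mann}
Let $\theta,\ell:[0,x_0]\to[0,1]$ be measurable and let $0\le\bar u<1$. Suppose that $\int_0^x\theta>0$ and $\int_0^x\ell\ge(1-\bar u)x$ for $0<x\le x_0$. Then $p(x)=\esssup_{0<c<x}\theta(c)\oplus\ell(x-c)$ satisfies
\[
\int_0^{x_0}(1-p)\le\max_{0\le e\le x_0}\int_0^e(\bar u-\theta).
\]
\end{lemma}

\subsection{Broad--narrow reduction}

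Suppose that Theorem \ref{weighted} fails. Then for some $\eta>0$ there is a sequence of examples with $\|F\|_2^2=R$ and $\int|F|^2d\mu\ge R^{2\overline s+\eta}$. Fix $\ep>0$ much smaller than $\eta$, and put $M=\lceil\ep^{-4}\rceil$ and $\bar\sigma=\min\{\omega,\frac17\}$.

A \emph{cap} is a dyadic subcube $\tau$ of $[-2,2]^3$, and $F_\tau$ is the Fourier restriction of $F$ to $\tau\times\R$. Tile $\R^4$ by dyadic cubes $Q$ of side $\sim R^{1/3}$.

For each $Q$, consider convex sets $\mathcal K\subset[-2,2]^3$ with $|\mathcal K|\ge R^{-\bar\sigma}$, and sets $\mathcal T$ of caps of side $\sim R^{-1/6}$ with centers in $\mathcal K$. Choose the pair that maximizes $|\mathcal K|^{-\ep}\|F_{\mathcal T}\|_{L^2(\mu|_Q)}$, where $F_{\mathcal T}=\sum_{\tau\in\mathcal T}F_\tau$. By pigeonholing, keep a family $\mathcal Q$ of cubes on which these norms are comparable and the John ellipsoid of $\mathcal K$ has axes $\sim R^{-\sigma_i}$, with $\sigma_1\le\sigma_2\le\sigma_3$. The total loss is $R^{O(\ep)}$.

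Let $\sigma=\sigma_1+\sigma_2+\sigma_3$, and pass to the limit in these exponents. We are in the \emph{flat case} if $\sigma=\bar\sigma$, and in the \emph{thick case} if $\sigma<\bar\sigma$. In the flat case put $\mathcal T_1(Q)=\mathcal T$.

In the thick case, normalize $\mathcal K$ affinely and cut it into cubes of side $\delta^4$, where $\delta$ is a small constant. The cubes whose contribution is below $\delta^{13}\|F_{\mathcal T}\|$ contribute $O(\delta)\|F_{\mathcal T}\|$ in total. By maximality, any family of cubes meeting $M^3$ given slabs of width $\delta$ contributes $O(M^3\delta^\ep)\|F_{\mathcal T}\|$. We can therefore choose $M$ of the other cubes in succession, each at distance $\gtrsim\delta$ from a plane through the centers of any three or fewer earlier ones. This gives sets $\mathcal T_\iota(Q)\subset\mathcal T$, $1\le\iota\le M$, such that $\|F_{\mathcal T_\iota}\|\gtrsim\|F_{\mathcal T}\|$ and
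\begin{equation}\label{thick}
\text{every convex set meeting four of the $\mathcal T_\iota(Q)$ has volume at least }R^{-\sigma-o(1)}.
\end{equation}

\subsection{Wave packets decomposition}

Let $J$ be a large multiple of $3$, and put $K=R^{1/(2J)}$ and $j_*=J/3$. A cap has level $j$ if its side is $\sim K^{-j}$. For such a cap, with center $\xi_\tau$, put
\[
A_\tau(x,t)=(K^{-j}(x+2t\xi_\tau),K^{-2j}t).
\]
A \emph{packet} is a pair $V=(\tau,z_V)$ with $A_\tau z_V$ in a fixed, sufficiently fine cubic lattice. The sampling theorem gives modulated Schwartz bumps $\phi_V$ such that $G=\sum_VG(z_V)\phi_V$ whenever $\hat G$ is supported in $\{\xi\in2\tau,\ |\xi_4-|\xi|^2|\le K^{-2j}\}$. They decay rapidly in $|A_\tau(z-z_V)|$ and have Fourier support in a fixed dilate of that set.

A \emph{cell} $\square$ of level $j$ consists of a cap $\tau$ and the preimage under $A_\tau$ of a lattice cube of side $K^2$. Its dilate by $K^{1/J}$ is denoted by $\square^+$.

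We perform the following construction for each $\iota$ in turn, shrinking $\mathcal Q$ as we go. Start with $f_J(V)=F_\tau(z_V)$, so that $\sum|f_J(V)|^2\lesssim R^{-3/2}$. For $j\ge j_*$, the \emph{size} of a sequence $f_j$ on $Q$ is the $L^2(\mu|_Q)$ norm of
\[
G_Q=\sum f_j(V)\phi_V,
\]
where the sum is over the packets whose caps lie in a member of $\mathcal T_\iota(Q)$.

Suppose that $f_{j+1}$ has been chosen. For a cell $\square$ of level $j$ with cap $\tau$, let $\mathbb V(\square)$ consist of the packets of level $j+1$ with cap in $\tau$ and center in $\square^+$. Put
\begin{equation}\label{rec}
f_j(V)=\sum_{V'\in\mathbb V(\square)}f_{j+1}(V')\phi_{V'}(z_V),\qquad z_V\in\square.
\end{equation}
This changes $G_Q$ negligibly. Now split $\mathbb V(\square)$ as follows.
\begin{itemize}
\item Sort the packets by the dyadic size $\lambda_{j+1}$ of their coefficients, and then by the dyadic number $n_j$ of packets sharing a cap.
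\item As long as some slab of width $K^{-j-1}$ meets a fraction $K^{-\ep/M}$ of the remaining caps, split these caps off as a \emph{narrow} piece. What is left is the \emph{broad} piece.
\item Sort the pieces by their dyadic number $N_j$ of caps.
\end{itemize}
This writes $f_j$ as a sum of $K^{\ep/M+o(1)}$ sequences. Keep the one that has the largest size on the greatest number of cubes, and keep those cubes. From now on $\mathbb V(\square)$ is the chosen piece, and $f_j$ is given by \eqref{rec} with this piece. The step is called narrow or broad accordingly.

When we reach level $j_*$, there are two cases.

\medskip
\noindent\textbf{Case A: $\alpha>1/3$.} We have $|G_Q|^2\lesssim|G_Q|^2*\varphi_Q$, where $\varphi_Q$ is an $L^1$-normalized bump adapted to a box with horizontal sides $R^{\sigma_i}$ and height $1$. Replace $\mu|_Q$ by $w_Q=\mu|_Q*\varphi_Q$, which is negligible outside $3Q$. Since $\sigma_3\le\omega$, \eqref{mu} gives
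\begin{equation}\label{const}
w_Q\lesssim R^{d\omega+(3-d)\sigma_3-\sigma}\le R^{d\omega-(d-2)\sigma}.
\end{equation}

Continue the construction down to level $0$ with the norm of $L^2(w_Q)$, using a separate copy of the packets of level below $j_*$ for each $Q$. At level $0$ the squared size is $\lesssim\sum_V|f_0(V)|^2\int|\phi_V|w_Q$. By pigeonholing, each remaining $Q$ has $\sim n_0$ points $z=z_V$ with $|f_0(V)|\sim\lambda_0$ and $\int|\phi_V|w_Q\sim w_0$, where
\begin{equation}\label{large}
\lambda_0^2w_0n_0\,\#\mathcal Q\ge R^{2\overline s+\eta-O(\ep)}.
\end{equation}

\noindent\textbf{Case B: $\alpha\le1/3$.} Pigeonhole so that the coefficients of $G_Q$ have size $\sim\lambda_{j_*}$. Pigeonhole again to find in each $Q$ about $n_0$ unit cubes of measure $\sim w_0$, each containing a point $z$ with $|G_Q(z)|\sim\lambda_0$, so that \eqref{large} holds.

Let $G$ be a sum of at most $n$ terms of $G_Q$. Then $\|G\|_2^2\lesssim\lambda_{j_*}^2nR^{5/6}$. Majorize the Fourier support of $G$ by a product of bumps along the axes of $\mathcal K$ and in $\xi_4-|\xi|^2$. By van der Corput's lemma the corresponding kernel is $O(R^{-1/3-\sigma_3}(1+|t|)^{-1})$, and it is negligible outside $B(0,KR^{1/3})$. Since $W\ge R^{1/3}$ and $3\alpha\le1$, \eqref{mu} gives $\mu(B(x,KR^{1/3})\times I)\lesssim K^3W^3|I|$. Schur's test now yields
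\begin{equation}\label{schur}
w_0\sum_z|G(z)|^2\le K^4R^{3\omega-\sigma_3+1/2}\lambda_{j_*}^2n.
\end{equation}

Choose $n$ so that the right side equals $\lambda_0^2w_0n_0/K$, and put $N=\lceil\lambda_0/(K\lambda_{j_*})\rceil$. We have $n\le Nn_0$, because $w_0\lesssim R^{3\omega}$ and $\lambda_0\lesssim R^{1/2-\sigma_3}\lambda_{j_*}$.

Go through the points of $Q$ one at a time. Call a packet saturated once it has been picked $Nn_0/n$ times. If possible, let the point $z$ pick $N$ unsaturated packets of $G_Q$, with distinct caps and with $|A_\tau(z-z_V)|\le K$. In the end at most $n$ packets are saturated. At any point that failed, the unsaturated packets contribute $O(\lambda_0/K)$, so the saturated ones contribute $\gtrsim\lambda_0$. By \eqref{schur}, fewer than half of the points fail. Discard them.

\medskip
\noindent\textbf{The random chain.} Choose $Q\in\mathcal Q$ uniformly. For each $\iota$, independently, choose one of its points $z=(x,t)$ uniformly. In Case A let $V_0$ be the packet at $z$. In Case B let $V_{j_*}$ be uniform among the $N$ packets picked by $z$.

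Given $V_j$, lying in the cell $\square_j$, choose a cap of $\mathbb V(\square_j)$ uniformly, and then a packet $V_{j+1}\in\mathbb V(\square_j)$ with this cap uniformly. Let $\xi$ be the center of the cap of $V_J$. We let $R\to\infty$, and then let $J\to\infty$ along a diagonal sequence.

For $0\le a\le b\le\min\{2a,1\}$, let $[t]_b$ be the dyadic interval of length $\sim R^b$ containing $t$. Let $\B(a,b)$ consist of $\xi_{b-a}$, of $[t]_b$, and of the dyadic cube of side $\sim R^a$ containing $x+2t\xi_{b-a}$. It is a tube through $z$ of width $R^a$ and length $R^b$. Three facts are immediate.
\begin{itemize}
\item If $a'\le a$ and $b'\le b$, then $\B(a',b')$ and $\xi_{b-a}$ determine $\B(a,b)$.
\item If $a\le b'\le b$, then $\B(a,b)$ and $[t]_{b'}$ determine $\B(a,b')$.
\item For $c=j/(2J)$, the variables $V_j$ and $\B(c,2c)$ determine each other up to $K^{O(1)}$ choices.
\end{itemize}
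Define the Lipschitz functions
\[
X(a,b)=\log w_0+H(z|\B(a,b)),\qquad\Theta(c)=H(\xi_c|z).
\]
Put $\theta=\Theta'$ and $\theta_i=\min\{1,(\theta-i+1)_+\}$, so that $\theta=\theta_1+\theta_2+\theta_3$. Since $\xi$ lies near $\mathcal K$, the function $\theta_i$ vanishes on $[0,\sigma_i]$. By \eqref{mu},
\begin{equation}\label{gauge}
X(a,a)\le3a+\kappa(a),\qquad\kappa(a):=d\,(\omega-(1-\alpha)a)_+.
\end{equation}

\begin{lemma}\label{profile}
Let $b_-=0$ in Case A and $b_-=\frac13$ in Case B. There is an upper semicontinuous function $L$ on $[b_-,1]$ with the following properties, in which $\ell=L'$, $u=1-\ell$ and $\Delta(c)=L(2c)-X(c,2c)+3c$.

(1) $L(1)\ge2\overline s+\eta-O(\ep)$. In Case A, $L(0)\le d\omega-(d-2)\sigma$. In Case B, $L(\frac13)\le3\omega-\sigma_3$.

(2) $L(b)-L(b')\le H([t]_{b'}|\B(b/2,b))\le b-b'$ for $b'<b$.

(3) $\Delta(b_-/2)\le\Theta(b_-/2)$, and $\Delta'(c)\le\min\{\theta(c),3u(2c)\}$ almost everywhere.

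(4) For almost every $c$ with $\Delta'(c)>2u(2c)$ there is $\beta>0$ such that, for all small $r$,
\[
\E\sup_S\PP(\xi\in S|z,\xi_c)\le R^{-\beta r+o(1)},
\]
where $S$ ranges over slabs of width $R^{-c-r}$.
\end{lemma}

\begin{proof}
Fix $J$ and put $k=\log K=1/(2J)$. We omit errors $O(J^{-2})$ in each step and $O(J^{-1})$ overall. Define
\[
L(2jk)=\log w_0+2\log(\lambda_0/\lambda_j)+H(z)-H(V_j)-3jk.
\]
Then $\Delta(jk)=2\log(\lambda_0/\lambda_j)-\Theta(jk)$. Part (1) follows from \eqref{large}, the bound for $\sum|f_J|^2$, and \eqref{const}. In Case B we also use $H(V_{j_*})\ge\log(n\,\#\mathcal Q)$. The first claim of (3) is trivial in Case A, and follows from $\Theta(\frac16)\ge\log N$ in Case B.

Put $\delta_j=2\log(\lambda_j/\lambda_{j+1})-\log N_j$. The $j$th increment of $\Theta$ is at least $\log N_j$, so that of $\Delta$ is at most $\delta_j$. By \eqref{rec}, $\lambda_j\lesssim N_j\lambda_{j+1}$. Hence $\delta_j\le\log N_j\le3k$, which gives $\Delta'\le\theta$.

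The packet $V_{j+1}$ leaves $K^{O(1/J)}$ choices for $\square_j$. Thus the $j$th increment $L_j$ of $L$ satisfies
\begin{equation}\label{inc}
L_j\le\delta_j+H(V_j|\square_j)-\log n_j-3k.
\end{equation}

Rescale a cell by $A_\tau$ and apply Plancherel to \eqref{rec} at a fixed time. At most $O((\lambda_{j+1}/\lambda_j)^2N_jn_jK^3)$ packets with that time have $|f_j|\sim\lambda_j$. So \eqref{inc} gives $L_j\le H(t_j|\square_j)$, where $t_j$ is the time of $V_j$. Given $\square_j$, the later packets are independent of $V_j$. Therefore $L_j\le H(t_j|V_{j+1},\dots,V_J)$. Since $t_j$ leaves $K^{O(1/J)}$ choices for $t_{j+1}$, the chain rule gives (2).

Next apply the $\ell^2$ decoupling theorem \cite{BD} to \eqref{rec}. It holds with $p=\frac{10}3$. At a narrow step its cylindrical form in one dimension less holds with $p=4$. It shows that the number of packets of a cell with $|f_j|\sim\lambda_j$ is at most $(\lambda_{j+1}/\lambda_j)^pN_j^{p/2}n_jK^{5+o(1)}$. By \eqref{inc},
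\[
(p/2-1)\delta_j\le2k-L_j.
\]

By (2) and Helly's theorem we may let $J\to\infty$. Take the version of $L$ that is left continuous on $(b_-,1]$. The choice $p=\frac{10}3$ completes the proof of (3). The choice $p=4$ gives $\Delta'(c)\le2u(2c)$ at almost every $c$ where the broad steps have limiting density zero.

Finally, at a broad step the new cap meets a given slab with probability $O(K^{-\ep/M})$, whatever the earlier choices were. Multiplying these probabilities gives (4).
\end{proof}

Both $L$ and $\Delta$ are sums of a Lipschitz function and a nonincreasing function. Their increments are therefore at most the integrals of their derivatives. In Case B we set $\Delta'=\theta$ on $[0,\frac16]$.

\subsection{Incidence estimates}

For $a\le b'<b$ put $h_a(b',b)=H([t]_{b'}|\B(a,b))$. This is subadditive in the interval and nondecreasing in $a$. Let $\nu_a(b',b)$ be the supremum of its sums over partitions of $[b',b]$. Then $\nu_a$ is additive, and the chain rule gives
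\[
\nu_{a-(b-b')}(b',b)\le h_a(b',b)\le\nu_a(b',b)\le b-b'.
\]
Differentiate for rational $a$ and use the monotonicity in $a$. For almost every $(a,b)$ we obtain a number $q(a,b)\in[0,1]$ such that
\begin{equation}\label{q}
\frac{h_{a'}(b-r,b)}r\to q(a,b),\qquad\frac{\nu_{a'}(b-r,b)}r\to q(a,b)\qquad\text{as }(a',r)\to(a,0).
\end{equation}
By Lemma \ref{profile}(2), $q(a,b)\ge\ell(b)_+$ for $b>b_-$.

The chain rule also gives
\begin{equation}\label{id}
X(a,b)-X(a,b')=h_a(b',b)-I(z;\xi_{b-a}|\B(a,b')).
\end{equation}
Hence $X(a,a)+\nu_a(a,a+c)-X(a,a+c)$ is the supremum of $\sum_iI(z;\xi_{c_{i+1}}|\B(a,a+c_i))$ over partitions of $[0,c]$. Write it as $\int_0^cm(a,\cdot)$. Each summand is nondecreasing in $a$, and so is $m\ge0$. Put
\[
m_0(c)=\inf_{a\in\mathbb Q,\ a>c}m(a,c),\qquad D=\Delta'-m_0.
\]

Fix $b\in[b_-,1]$. For $c\ge0$ and $b/2\le a\le b-c$, define
\begin{align*}
\Phi(a,c)&=X(a,a+c)+\nu_a(a+c,b)+\int_0^cm_0-3a,\\
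g_i^c(a)&=1-\esssup_{c<c'<b-a}\ \theta_i(c')\oplus q(a,a+c').
\end{align*}
We have $\partial_c\Phi=m_0-m\le0$. By Lemma \ref{profile}(3) and \eqref{gauge},
\begin{equation}\label{basic}
L(b)\le\int_0^{b/2}D+\Phi(b/2,c)\quad(0\le c\le b/2),\qquad\Phi(a,0)\le\kappa(a)+\nu_a(a,b).
\end{equation}

\begin{lemma}\label{move}
If $b/2\le a\le b-c$, then $\Phi(b/2,c)\le\Phi(a,c)+\int_{b/2}^a(g_1^c+g_2^c+g_3^c)$.
\end{lemma}

\begin{proof}
We first divide $\theta$ among the coordinates $\xi^1,\xi^2,\xi^3$. For rational $y>x$, let $\psi_i(x,y)=\partial_xH(\xi_x|z,\xi^{<i}_y)$. This is nonincreasing in $y$ and in $i$. Let $\psi_i(x)$ be its limit as $y\downarrow x$, and put $\vartheta_i=\psi_i-\psi_{i+1}\ge0$. Since $\psi_1=\theta$ and $\psi_4=0$, we have $\sum\vartheta_i=\theta$. For $x+r\le y$,
\begin{align*}
H(\xi^i_{x+r}|z,\xi_x,\xi^{<i}_y)&\ge H(\xi_{x+r}|z,\xi_x,\xi^{<i}_y)-H(\xi_{x+r}|z,\xi_x,\xi^{\le i}_{x+r})\\
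&\ge\int_x^{x+r}\big(\psi_i(\cdot,y)-\psi_{i+1}\big).
\end{align*}
So for almost every $x$, every $\delta>0$ and all small $r_0$,
\begin{equation}\label{flag}
H(\xi^i_{x+r}|z,\xi_x,\xi^{<i}_{x+r_0})\ge(\vartheta_i(x)-\delta)r\qquad(r\le r_0).
\end{equation}
In particular $\vartheta_i\le1$.

Now take a typical pair $(a,c')$ with $c<c'<b-a$. Put $b'=a+c'$, and suppose that $q=q(a,b')>0$. Condition on $\B(a,b')$ and rescale it to the unit cube. Let $Z$ be the image of $z$, and let $l$ be the image of the line through $z$ with direction $(-2\xi,1)$. Then $Z_r$ is equivalent to $\B(a-r,b'-r)$, and $l_r$ is equivalent to $\B(a-r,b')$.

Let $P^i$ and $l^i$ be the projections of $Z$ and $l$ to the $(x^i,t)$-plane. Apply Lemma \ref{planar} to them with $\G=(\B(a,b'),l^{<i}_{r_0})$. Its hypotheses follow from \eqref{flag} and \eqref{q}. As $r_0\to0$,
\[
I(Z_{r_0};l_{r_0})\ge\sum_iI(P^i_{r_0};l^i_{r_0}|l^{<i}_{r_0})\ge r_0\sum_i\vartheta_i(c')\oplus q-o(r_0).
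\]
The function $x\mapsto x\oplus q$ is concave on $[0,1]$, so the last sum is at least $p:=\sum_i\theta_i(c')\oplus q$. Adding $H(Z_{r_0}|l_{r_0})$, we get
\[
X(a,b')-X(a-r_0,b'-r_0)\ge(p+q-o(1))r_0.
\]

On the other hand,
\[
\Phi(a,c)=\int_c^{c'}m(a,\cdot)+X(a,a+c')+\nu_a(a+c',b)+\int_0^cm_0-3a.
\]
Subtract the same identity at $a-r_0$. By \eqref{q} and the monotonicity of $m$ and $\nu_a$, we obtain $\partial_a\Phi\ge p-3$. If $q=0$, this holds with $p=0$ by the same subtraction.

The vectors $(\theta_i\oplus q)_i$ are totally ordered, since at most one entry lies strictly between $0$ and $1$. Taking the essential supremum over $c'$ thus gives $\partial_a\Phi\ge-\sum_ig_i^c$. We may integrate, because $\Phi(\cdot,c)$ is the sum of a Lipschitz function and a nondecreasing function.
\end{proof}

\begin{lemma}\label{dec}
For almost every $c>b_-/2$, we have $D(c)\le2u(2c)+\theta_3(c)$.
\end{lemma}

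\begin{proof}
By Lemma \ref{profile}(3), we may assume that $u(2c)<1$ and $\theta(c)\ge\Delta'(c)>2u(2c)$. Fix $s$ with $u(2c)<s<\min\{1,\theta(c)\}$. We claim that
\begin{equation}\label{ray}
\frac d{dy}X(y-c,y)\ge1+3\ell(y)\quad\text{for almost every $y>2c$ with }\ell(y)>1-s.
\end{equation}

Let $r_0$ be small. Let $\zeta=(\zeta^1,\zeta^2,\zeta^3)$ be three copies of $R^c(\xi_{c+r_0}-\xi_c)$, independent given $(z,\xi_c)$. Lemma \ref{radial} applies to them, by uniformity and Lemma \ref{profile}(4).

The function $\chi(y)=H(\zeta|\B(y-c,y))$ is nondecreasing and at most $9r_0$. Let $\delta>0$. By the maximal inequality, for all $y$ outside a set of measure $O(r_0/\delta)$ we have $\chi(y)-\chi(y-r)\le\delta r$ for every $r$. Fix such a $y$ with $q:=\ell(y)-2\delta>1-s$. Condition on $\B(y-c,y)$ and rescale it as before.

Let $l^i$ be the line through $Z$ with direction $v^i=(-2\zeta^i,1)$. Since $I(\zeta;Z_r)\le\delta r$, Lemma \ref{profile}(2) gives
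\begin{equation}\label{fiber}
H(Z_r|l^i_r,\zeta)\ge qr\qquad\text{for small }r.
\end{equation}
The vectors $v^i$ are independent, with wedge product $R^{-o(1)}$. Let $P$ and $l$ be the images of $Z$ and $l^3$ in the plane $\R^4/\mathrm{span}(v^1,v^2)$, and put $\G=(\zeta^1,\zeta^2)$. In coordinates having $v^1,v^2$ as axes, the chain rule and \eqref{fiber} give
\[
H(Z_r|\G)\ge2qr+H(P_r|\G),\qquad H(P_r|l_r,\G)\ge qr.
\]

Given $\G$, the direction of $l$ determines the plane through $\zeta^1,\zeta^2,\zeta^3$. So Lemma \ref{radial} gives $H(l_r|z,\G)\ge sr$. As $s+q>1$, Lemma \ref{planar} yields $H(P_r|\G)\ge(1+q)r$. Hence $H(Z_r)\ge(1+3q)r$. Letting $r_0\to0$ and then $\delta\to0$ proves \eqref{ray}.

The left side of \eqref{ray} is always nonnegative. So if $2c$ is a Lebesgue point of $\ell$, then
\[
X(c+r,2c+r)-X(c,2c)\ge(1+3\ell(2c)-o(1))r.
\]
By \eqref{id} and Lemma \ref{profile}(2), for almost every $c$,
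\[
X(c+r,2c+2r)-X(c+r,2c+r)\ge(\ell(2c)-m_0(c)-o(1))r.
\]
Therefore $\Delta'\le2\ell+3-(1+4\ell-m_0)=2u+m_0$.
\end{proof}

The preceding lemmas hold for every index $\iota$. We now choose one.

\begin{lemma}\label{kak}
In the thick case there is an index $\iota$ with the following property. If $a=b-c\ge\max\{\frac13,\frac b2\}$ and $\kappa(a)=0$, then
\[
\Phi(a,c)\le\tfrac34c+\tfrac14\sigma+O(\ep),\qquad\Phi(a,0)\le\tfrac34c+\tfrac54\sigma+O(\ep).
\]
\end{lemma}

\begin{proof}
If $c\le\sigma+3\ep$, both bounds follow from $\Phi(a,0)\le c$. Otherwise put $c_*=\sigma+\ep<\frac16$ and
\[
\tilde\nu(a,b)=h_a(a,a+c_*)+\nu_a(a+c_*,b).
\]
Clearly $\Phi(a,0)\le X(a,a)-3a+\tilde\nu+c_*$. Since $a\ge2c_*$, the chain rule gives
\[
I(z;\xi_{c_*}|\B(a,a))\ge\int_0^{c_*}m(c_*,\cdot)\ge\int_0^{c_*}m_0.
\]
So \eqref{id} gives $\Phi(a,c)\le\Phi(a,c_*)\le X(a,a)-3a+\tilde\nu$. By \eqref{gauge}, it suffices to find $\iota$ such that
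\begin{equation}\label{good}
4\tilde\nu(a,b)\le X(b,b)-X(a,a)+\sigma+2\ep
\end{equation}
for all admissible $a,b\in\ep\Z$. Indeed, rounding $a$ up and $b$ down costs $O(\ep)$. The right side of \eqref{good} depends only on the law of $Q$, and not on $\iota$.

Suppose that \eqref{good} fails at one pair $(a,b)$ for $M'$ indices. For each of them choose a partition $b_0=a<b_1=a+c_*<\dots<b_k=b$ witnessing the failure. Form the Markov chain whose consecutive pairs have the laws of $(\B(a,b_i),\B(a,b_{i+1}))$. Its first term is a cube $B$, which we may take to be the one containing $Q$. Its last term is a tube $T$, a bounded dilate of which contains $B$. These two determine the other terms, so $H(B|T)=\sum_ih_a(b_i,b_{i+1})$.

Choose the index uniformly among the $M'$. This does not decrease the average of $H(B|T)$. Let $T_1,\dots,T_4$ be copies of $T$, independent given $B$, and let $\mathcal V$ be the volume of the tetrahedron spanned by their frequencies.

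By \eqref{thick}, a convex set of volume $O(R^{-c_*})$ contains the frequency of $T$ with conditional probability at most $3/M'$. If $\mathcal V\le R^{-c_*}$, the vertex opposite the largest face lies in such a set, determined by that face. Hence $\PP(\mathcal V\le R^{-c_*})\le12/M'$.

Guth's multilinear Kakeya inequality \cite{G}, in the form of \cite{CV}, states that for weights $p_T\ge0$ of sum $1$,
\[
\sum_B\Big(\sum_{T_1,\dots,T_4\supset B}\mathcal V\,p_{T_1}\cdots p_{T_4}\Big)^{1/3}\lesssim1.
\]
It remains true with $\mathcal V+R^{-20}$ in place of $\mathcal V$. Apply it to the law of $T$ conditioned on the cube of side $R^b$ containing $B$. Jensen's inequality gives
\[
4H(B|T)\le X(b,b)-X(a,a)+c_*+240/M'.
\]
Thus $M'\le240/\ep$. There are at most $\ep^{-2}$ pairs $(a,b)$ and $M\ge\ep^{-4}$, so some index satisfies \eqref{good} for all of them.
\end{proof}

\subsection{The case $\alpha>1/3$}

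Here and in the next subsection we write
\begin{equation}\label{U}
U(y)=\int_y^bu\le b-y-L(b)+L(y).
\end{equation}

We first show that for every $b\in[0,1]$,
\begin{equation}\label{crude}
2L(b)\le\tfrac32b+L(0)+\kappa(b/2).
\end{equation}
For almost every $a$ with $\sum_ig_i^0(a)>0$ we have $g_3^0(a)>0$. Then $\theta_3(c)+q(a,a+c)\le1$ for almost every $c<b-a$. By \eqref{basic},
\[
\Phi(a,0)+\int_0^{b/2}\theta_3\le\kappa(b/2)+b/2.
\]
The same bound holds for $a=b$. Let $a$ tend to the essential infimum of these points, and apply Lemma \ref{move}. This gives the bound for $a=b/2$. By \eqref{basic} and Lemma \ref{dec}, $L(b)\le U(0)+\kappa(b/2)+b/2$, which is \eqref{crude}.

Since $\kappa(\frac12)=0$, we obtain
\[
L(1)\le\tfrac34+\tfrac12\big(d\omega-(d-2)\sigma\big).
\]
For $\frac13<\alpha<\frac37$ the right side is at most $2\overline s$, contradicting Lemma \ref{profile}(1). For $\alpha\ge\frac37$ in the flat case we have $\sigma=\omega$. The right side is then $\frac34+\omega=2\overline s$, again a contradiction.

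It remains to treat the thick case with $\alpha\ge\frac37$. Here $\sigma\le\omega\le\frac17$ and $(d-2)\omega\le\frac1{21}$, so
\begin{equation}\label{L0}
L(0)+\tfrac14\sigma\le\max\{d\omega,\tfrac94\omega\}\le2\omega+\tfrac1{21}.
\end{equation}
Choose $b$ maximizing $L(b)-\frac35\max\{b,\frac13\}$. We claim that
\begin{equation}\label{claimA}
2L(b)-\tfrac65\max\{b,\tfrac13\}\le\tfrac14+L(0)+\tfrac14\sigma+O(\ep).
\end{equation}
Together with \eqref{L0}, this gives $2L(1)\le\frac65+\frac14+\frac1{21}+2\omega+O(\ep)\le4\overline s+O(\ep)$, a contradiction.

If $b\le\frac23$, then \eqref{claimA} follows from \eqref{crude}. Indeed, $\frac32b+\kappa(b/2)-\frac65\max\{b,\frac13\}$ is convex on $[0,\frac13]$ and on $[\frac13,\frac23]$. Its values at $0,\frac13,\frac23$ are at most $0$, $\frac1{10}+\frac19$ and $\frac15$.

Let $b\ge\frac23$. By the choice of $b$ we have $\int_y^b\ell\ge\frac35(b-y)$ for $y\ge b/2$, and $U(y)\le\frac7{10}(b-y)$ for all $y\in[0,b]$. Let $c_3$ be the largest number in $[0,b/2]$ with $\int_0^{c_3}\theta_3=0$. Let $e\in[c_3,b/2]$ maximize $\int_{c_3}^e(\frac25-\theta_3)$, and put $E=\int_0^e\theta_3$.

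Apply Lemma \ref{mann} to $\theta_3(c+\cdot)$ and $\ell(b-\cdot)_+$, first with $c=c_3$ and then with $c=e$. Since $g_i^c\le g_3^c$, we get
\[
\int_{b/2}^{b-c_3}g_i^{c_3}\le\tfrac25(e-c_3)-E,\qquad\int_{b/2}^{b-e}g_i^e=0.
\]
Lemmas \ref{move} and \ref{kak} now give, up to $O(\ep)$,
\[
\Phi(b/2,c_3)\le\tfrac34c_3+\tfrac14\sigma+\tfrac65(e-c_3)-3E,\qquad\Phi(b/2,e)\le\tfrac34e+\tfrac14\sigma.
\]
Average these with weights $\frac13$ and $\frac23$. Then \eqref{basic} gives
\[
L(b)\le\int_0^{b/2}D+\tfrac9{10}e+\tfrac14\sigma-E+O(\ep).
\]
Use Lemma \ref{dec} on $[0,e]$ and $D\le3u$ on $[e,b/2]$. This gives
\[
\int_0^{b/2}D\le U(0)+E+\tfrac12U(2e)\le U(0)+E+\tfrac7{10}(b/2-e).
\]
Hence $L(b)\le U(0)+\frac9{20}b+\frac14\sigma+O(\ep)$. By \eqref{U}, this proves \eqref{claimA}.

\subsection{The case $\alpha\le1/3$}

Let $b>\frac13$ be a density point of $\{\ell>0\}$. Then $\sum_ig_i^0(a)\le3-\theta(b-a)$ for almost every $a$. Use $D\le\theta$ in \eqref{basic}, and apply Lemma \ref{move} with $a=b$. We obtain
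\[
L(b)\le\kappa(b)+\tfrac32b\le\max\{3\omega-\tfrac16,\tfrac32b\}.
\]
The function $L$ can increase only through such points, and $\sigma_3<\frac16$. Therefore
\begin{equation}\label{early}
L(y)\le\max\{3\omega-\sigma_3,\tfrac32y\},\qquad\tfrac13\le y\le1.
\end{equation}
For $\alpha\le\frac14$ this gives $L(1)\le3\omega=2\overline s$, a contradiction.

Let $\frac14<\alpha\le\frac13$, and put $b_0=2\omega\in[\frac23,1)$. Then $2\overline s=\frac35(1+3\omega)$, and $\kappa$ vanishes on $[\frac34b_0,1]$. Choose $b$ maximizing $L(b)-\frac35\max\{b,b_0\}$. If $b\le b_0$, then \eqref{early} gives $L(1)\le2\overline s$. So assume that $T=b-b_0>0$. It suffices to prove
\begin{equation}\label{claimB}
2L(b)\le\tfrac65(b+3\omega)+O(\ep)=\tfrac32b+3\omega-\tfrac3{10}T+O(\ep).
\end{equation}

Define the increasing convex function $Y(x)=x-\frac35\min\{x,T\}$. By the choice of $b$,
\begin{equation}\label{UY}
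U(y)\le Y(b-y),\qquad\tfrac13\le y\le b.
\end{equation}
Put $k=b/2-\frac35T=b_0/2-T/10\ge\frac3{10}$. By \eqref{early},
\begin{equation}\label{Lk}
L(2k)\le3\omega-\min\{\sigma_3,\tfrac3{10}T\}.
\end{equation}

Let $c_i$ be the largest number in $[0,b/2]$ with $\int_0^{c_i}\theta_i=0$. Then $\sigma_i\le c_i\le c_3$. Put $c=\min\{c_3,\,b-\frac34b_0\}$. Let $\bar u_i$ be the slope of the chord of $Y$ over $[0,b/2-c_i]$. By \eqref{UY} and Lemma \ref{mann}, there are $e_i\in[c_i,b/2]$ such that
\begin{equation}\label{gi}
\int_{b/2}^{b-c}g_i^0+\int_0^{e_i}\theta_i\le(c_i-c)_++\bar u_i(e_i-c_i).
\end{equation}

For $i=1,2$ we claim that
\begin{equation}\label{g12}
\int_{b/2}^{b-c}g_i^0+\int_0^k\theta_i\le k-\sigma_i.
\end{equation}
The left side is at most the right side of \eqref{gi} plus $(k-e_i)_+$. By convexity in $e_i$, this is at most $(c_i-c)_++Y(b/2-c_i)$. Note that $\sigma_i\le\frac1{14}$ and $b/2-T\ge\frac16$. If $c_i\le c$, the bound is at most $Y(b/2-\sigma_i)=k-\sigma_i$. If $c_i>c$, then $c=b-\frac34b_0$, and the bound is at most $b/2-c\le b_0/4\le k-\sigma_i$. This proves \eqref{g12}.

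To estimate $\int D$, use $D\le\theta$ on $[0,k]$, Lemma \ref{dec} up to $\max\{k,e_3\}$, and $D\le3u$ afterwards. By \eqref{UY}, and since $b-2k\ge T$,
\[
\int_0^{b/2}D\le\int_0^k(\theta_1+\theta_2)+\int_0^{e_3}\theta_3+U(2k)+\tfrac12Y(b-2e_3).
\]
By convexity in $e_3$, we have $\bar u_3(e_3-c_3)+\frac12Y(b-2e_3)\le\frac12Y(b-2c_3)$. Combine these bounds with \eqref{basic}, Lemma \ref{move}, \eqref{gi} and \eqref{g12}. The result is
\[
L(b)\le2k-\sigma_1-\sigma_2+U(2k)+\big(\Phi(b-c,0)-c\big)+c_3+\tfrac12Y(b-2c_3).
\]
By \eqref{U} and \eqref{Lk}, it follows that $2L(b)\le\frac32b+3\omega-S$, where
\[
S=\min\{\sigma,\tfrac3{10}T\}+\big(c-\Phi(b-c,0)\big)+\tfrac3{10}\min\{b-2c_3,T\}.
\]

All three terms of $S$ are nonnegative, and \eqref{claimB} follows once $S\ge\frac3{10}T-O(\ep)$. This is clear if $\sigma\ge\frac3{10}T$ or $2c_3\le b_0$. Otherwise $\sigma<\frac1{10}$, so we are in the thick case. Lemma \ref{kak} gives, up to $O(\ep)$,
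\[
S\ge\sigma+(\tfrac14c-\tfrac54\sigma)_++\tfrac3{10}(b-2c_3)\ge\tfrac15c+\tfrac3{10}(b-2c_3).
\]
It remains to check that $c\ge3c_3-\frac32b_0$. This holds for both possible values of $c$, because $c_3\le b/2\le\frac12\le\frac34b_0$. Thus \eqref{claimB} holds, and it contradicts Lemma \ref{profile}(1). Theorem \ref{weighted} is proved.\hfill$\Box$

\section{Appendix}

\subsection{Proofs of Lemma \ref{planar} and Lemma \ref{radial}}

A family of $\delta$-squares or $\delta$-tubes is a $(\delta,t,C)$-set if every ball of radius $\rho\ge\delta$ contains at most a fraction $C\rho^t$ of it. We use the following theorem of Ren and Wang \cite[Theorem 4.1]{RW}.

\begin{theorem}
Given $s\in(0,1]$, $t\in(0,2]$ and $\ep>0$, there is $\eta>0$ such that the following holds for small $\delta$. Let $\mathcal P$ be a $(\delta,t,\delta^{-\eta})$-set of squares in the unit square. Suppose that each of them meets all tubes of some $(\delta,s,\delta^{-\eta})$-set of $\sim N$ tubes. Then the total number of tubes is $\gtrsim N\delta^{-\min\{t,(s+t)/2,1\}+\ep}$.
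\end{theorem}

Let $P$ be a random point on a random line $l$, and suppose that $H(P_r|\G)\ge tr$ and $H(l_r|P_{r_0},\G)\ge sr$ for all $r\le r_0$. Fix a typical value of $\G$. By uniformity, the typical values of $P_r$ and $l_r$ form such a configuration, with $\delta=R^{-r}$ and $N=R^{H(l_r|P_r,\G)+o(1)}$. Hence
\begin{equation}\label{RW}
I(P_r;l_r|\G)\ge r\min\{t,(s+t)/2,1\},\qquad r\le r_0.
\end{equation}

\noindent\textbf{Proof of Lemma \ref{planar}.}
Put $t=\inf_{r\le r_0}H(P_r|\G)/r\ge q$. By \eqref{RW}, $t\ge q+\min\{t,(s+t)/2,1\}$. Hence $t\ge\min\{s+2q,1+q\}$. Inserting this in \eqref{RW} proves the lemma.\hfill$\Box$

\medskip
\noindent\textbf{Proof of Lemma \ref{radial}.}
The slab bound shows that, with probability $1-o(1)$, the triangle has area $R^{-o(1)}$.

We first prove a planar statement. Let $P,P'$ be planar points at distance $R^{-o(1)}$ with $I(P;P'|\G')=0$, and let $l$ be the line joining them. Suppose that $H(P_r|\G')\ge sr$ and $H(l_r|P,\G')\ge\beta r$ for $r\le r_0$, and likewise for $P'$. We claim that $\beta$ can be replaced by $s$.

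Let $s'\in(0,s]$ be the largest number that can replace $\beta$. By independence and \eqref{RW},
\[
H(l_r|P,\G')\ge I(P'_r;l_r|P,\G')\ge I(P'_r;l_r|\G')\ge r(s+s')/2.
\]
The same holds with the points exchanged. So $s'=s$, as claimed.

Now let $\pi$ be an independent random orthogonal projection onto a plane, chosen from a fine net. Averaging over $\pi$, as in Kaufman's projection theorem, gives
\[
\PP(|\pi\zeta^1-\pi\zeta^2|\le R^{-r})\lesssim\E\min\{1,R^{-r}/|\zeta^1-\zeta^2|\}\le R^{-sr+o(1)}.
\]
So the claim applies to $\pi\zeta^1$ and $\pi\zeta^i$ for $i=2,3$, with $\G'=(\G,\pi)$. Its hypothesis involving $\beta$ follows from the slab bound. Hence the direction $e^i$ of $\zeta^i-\zeta^1$ satisfies $H(e^i_r|\zeta^1,\G)\ge sr$.

Finally apply the claim to $e^2$ and $e^3$, with $\G'=(\G,\zeta^1)$. After a refinement they lie in one bounded chart of the projective plane. The line joining them is $\Pi$, and the slab bound again gives the hypothesis involving $\beta$. By conditional independence, the conclusion may be conditioned on $\zeta^2$ in place of $e^2$.\hfill$\Box$

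\subsection{Proof of Lemma \ref{mann}}

Mann's theorem \cite{Ma} concerns sets $A,B\subset\Z_{\ge0}$ that contain $0$. If $\lambda\le1$ and $\#(A\cap[1,j])+\#(B\cap[1,j])\ge\lambda j$ for all $j\le N$, then $\#((A+B)\cap[1,N])\ge\lambda N$.

Suppose that $\#(B\cap[1,j])\ge\min\{j,(1-v)j+1\}$ for $j\le N$. We claim that
\begin{equation}\label{discrete}
\#\big([1,N]\setminus(A+B)\big)\le\max_{j\le N}\big(vj-\#(A\cap[0,j))\big).
\end{equation}
Let $j_i$ be the vertices, and $\lambda_i>0$ the slopes, of the convex minorant of $j\mapsto\#(A\cap[0,j))$ on $[0,N]$. Each left endpoint $j_i$ belongs to $A$. Apply Mann's theorem to $(A-j_i)\cap\Z_{\ge0}$ and $B$. It shows that $A+B$ misses at most $(v-\lambda_i)_+(j_{i+1}-j_i)$ integers of $(j_i,j_{i+1}]$. Summing over $i$ gives \eqref{discrete}.

Now fix a small $\delta>0$. Choose upper semicontinuous functions $\theta'\le\theta$ and $\ell'\le\ell$ that take finitely many values and are within $\delta^2$ of $\theta$ and $\ell$ in $L^1$. We may require that $\theta'$ is positive somewhere in $[0,\delta]$. We may also require that each $x$ with $\theta'(x)>0$ is a density point of $\{\theta\ge\theta'(x)\}$, and likewise for $\ell'$. Then $p(x+y)\ge\theta'(x)\oplus\ell'(y)$ for all $x,y$ with $x+y\le x_0$.

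For large $n$, let $\theta_k$ and $\ell_k$ be the maxima of $\theta'$ and $\ell'$ on $[k/n,(k+1)/n]$. Define the sets of integers
\[
A=\{kn+y:0\le y<n\theta_k\},\qquad B=\{kn+y:0\le y<n\ell_k\}.
\]
Move the origin of $A$ to its first element. Move the origin of $B$ to a point $j$ minimizing $\#(B\cap[0,j))-(1-\bar u-\delta)j$. Both shifts are $O(\delta n^2)$. The shifted $B$ begins with a block of length $\gtrsim n$, so \eqref{discrete} applies with $v=\bar u+2\delta$. Thus $A+B$ misses at most
\[
n^2\Big(\max_e\int_0^e(\bar u-\theta)+O(\delta)\Big)
\]
integers of $[1,x_0n^2]$.

On the other hand, put $p_k=\max_i\theta_i\oplus\ell_{k-i}$. The set $A+B$ has at most $n\max\{p_{k-1},p_k\}+1$ elements in $[kn,(k+1)n)$. By upper semicontinuity, $\limsup p_k\le p(x)$ when $k/n\to x$. Apply Fatou's lemma and let $\delta\to0$. This proves Lemma \ref{mann}.\hfill$\Box$

\begin{thebibliography}{99}
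\bibitem{BBCRV} J. A. Barcel\'o, J. M. Bennett, A. Carbery, A. Ruiz, M. C. Vilela, Some special solutions of the Schr\"odinger equation, Indiana Univ. Math. J. 56 (2007).
\bibitem{B} J. Bourgain, A note on the Schr\"odinger maximal function, J. Anal. Math. 130 (2016).
\bibitem{BD} J. Bourgain, C. Demeter, The proof of the $l^2$ decoupling conjecture, Ann. of Math. 182 (2015).
\bibitem{BG} J. Bourgain, L. Guth, Bounds on oscillatory integral operators based on multilinear estimates, Geom. Funct. Anal. 21 (2011).
\bibitem{CM} Z. Cao, C. Miao, Sharp pointwise convergence on the Schr\"odinger operator along one class of curves, arXiv:2303.11002.
\bibitem{CV} A. Carbery, S. I. Valdimarsson, The endpoint multilinear Kakeya theorem via the Borsuk--Ulam theorem, J. Funct. Anal. 264 (2013).
\bibitem{C} L. Carleson, Some analytic problems related to statistical mechanics, Lecture Notes in Math. 779, Springer, 1980.
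\bibitem{CLV} C.-H. Cho, S. Lee, A. Vargas, Problems on pointwise convergence of solutions to the Schr\"odinger equation, J. Fourier Anal. Appl. 18 (2012).
\bibitem{DK} B. Dahlberg, C. Kenig, A note on the almost everywhere behavior of solutions to the Schr\"odinger equation, Lecture Notes in Math. 908, Springer, 1982.
\bibitem{DGL} X. Du, L. Guth, X. Li, A sharp Schr\"odinger maximal estimate in $\R^2$, Ann. of Math. 186 (2017).
\bibitem{DKWZ} X. Du, J. Kim, H. Wang, R. Zhang, Lower bounds for estimates of the Schr\"odinger maximal function, Math. Res. Lett. 27 (2020).
\bibitem{DZ} X. Du, R. Zhang, Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions, Ann. of Math. 189 (2019).
\bibitem{G} L. Guth, The endpoint case of the Bennett--Carbery--Tao multilinear Kakeya conjecture, Acta Math. 205 (2010).
\bibitem{LW} W. Li, H. Wang, On convergence properties for generalized Schr\"odinger operators along tangential curves, arXiv:2111.09186.
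\bibitem{Ma} H. B. Mann, A proof of the fundamental theorem on the density of sums of sets of positive integers, Ann. of Math. 43 (1942).
\bibitem{Mi} J. Minguill\'on, A note on almost everywhere convergence along tangential curves to the Schr\"odinger equation initial datum, arXiv:2403.18032.
\bibitem{MSV} J. Minguill\'on, F. Soria, A. Vargas, On the pointwise convergence of solutions to the Schr\"odinger equation along certain highly tangential curves, arXiv:2604.12795.
\bibitem{N} E. M. Nikishin, Resonance theorems and superlinear operators, Russian Math. Surveys 25 (1970).
\bibitem{O} OpenAI, Endpoint convergence for the planar Schr\"odinger equation; Endpoint pointwise convergence for the Schr\"odinger equation in higher dimensions, preprints, 2026, github.com/openai/math.
\bibitem{OSW} T. Orponen, P. Shmerkin, H. Wang, Kaufman and Falconer estimates for radial projections and a continuum version of Beck's theorem, Geom. Funct. Anal. 34 (2024).
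\bibitem{RW} K. Ren, H. Wang, Furstenberg sets estimate in the plane, arXiv:2308.08819.
\bibitem{ZZ} Y. Zhao, Y. Zhao, Sharp Fourier decay of fractal measures on the paraboloid in $\R^3$, arXiv:2612.20943.
\end{thebibliography}
\end{document}
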